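\documentclass[11pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rat}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathrm A}
\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}

\begin{document}

\title[The $\A_{2n}^{(2)}$ Rogers--Ramanujan identities: a short proof]
{A short proof of the $\boldsymbol{\A_{2n}^{(2)}}$ Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Warnaar's $\A_{2n}^{(2)}$ Rogers--Ramanujan
identities and of their companions for even moduli.
A telescoping product takes us from the definition of the
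Hall--Littlewood polynomials to a determinant for the sum side,
and a change of basis makes the size of this determinant independent of
the number of variables.
The Jacobi triple product and the $\C_m^{(1)}$ Macdonald identity
then give the product side.
No other $q$-series identity is used.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a;q)_{\infty}=\prod_{i\geq 0}(1-aq^i)$, $(q)_{\infty}=(q;q)_{\infty}$,
$\theta(a;q)=(a;q)_{\infty}(q/a;q)_{\infty}$ and
$\theta(a,b;q)=\theta(a;q)\theta(b;q)$.
In this notation the Rogers--Ramanujan (RR) identities \cite{Rogers94} read
\[
\sum_{r\geq 0}\frac{q^{r(r+\sigma)}}{(1-q)\cdots(1-q^r)}
=\frac{1}{\theta(q^{\sigma+1};q^5)},\qquad \sigma=0,1.
\]
Gordon \cite{Gordon61} and Andrews \cite{Andrews74} found analogues for
every odd modulus $2m+3$, and Stembridge \cite{Stembridge90} showed that for
each modulus two of these Andrews--Gordon (AG) identities evaluate sums of
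Hall--Littlewood polynomials $P_{\la}(x;t)$.
Stembridge's evaluations are the case $n=1$ of the following theorem of
Warnaar \cite[Theorem~1.1]{W13}, which was published in joint work with
Griffin and Ono \cite{GOW16}.
The sums run over partitions $\la=(\la_1,\la_2,\dots)$, with
$\abs{\la}=\sum_i\la_i$ and $2\la=(2\la_1,2\la_2,\dots)$.

\begin{theorem}[$\A_{2n}^{(2)}$ RR and AG identities]\label{Thm_odd}
Let $m,n\geq 1$ be integers and $\kappa=2m+2n+1$. Then
\begin{subequations}
\begin{align}\label{Eq_a}
\sum_{\la_1\leq m}& q^{\abs{\la}} P_{2\la}\big(1,q,q^2,\dots;q^{2n-1}\big) \\
&=\frac{(q^{\kappa};q^{\kappa})_{\infty}^n}{(q)_{\infty}^n}
\prod_{i=1}^n \theta\big(q^{i+m};q^{\kappa}\big)
\prod_{1\leq i<j\leq n}\theta\big(q^{j-i},q^{i+j-1};q^{\kappa}\big) \notag \\
&=\frac{(q^{\kappa};q^{\kappa})_{\infty}^m}{(q)_{\infty}^m}
\prod_{i=1}^m \theta\big(q^{i+1};q^{\kappa}\big)
\prod_{1\leq i<j\leq m}\theta\big(q^{j-i},q^{i+j+1};q^{\kappa}\big), \notag \\
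\label{Eq_b}
\sum_{\la_1\leq m}& q^{2\abs{\la}} P_{2\la}\big(1,q,q^2,\dots;q^{2n-1}\big) \\
&=\frac{(q^{\kappa};q^{\kappa})_{\infty}^n}{(q)_{\infty}^n}
\prod_{i=1}^n \theta\big(q^i;q^{\kappa}\big)
\prod_{1\leq i<j\leq n}\theta\big(q^{j-i},q^{i+j};q^{\kappa}\big) \notag \\
&=\frac{(q^{\kappa};q^{\kappa})_{\infty}^m}{(q)_{\infty}^m}
\prod_{i=1}^m \theta\big(q^i;q^{\kappa}\big)
\prod_{1\leq i<j\leq m}\theta\big(q^{j-i},q^{i+j};q^{\kappa}\big). \notag
\end{align}
\end{subequations}
\end{theorem}

Our aim is to prove this theorem directly from the definition of $P_{\la}$.
The argument also covers the identities of even modulus in
\cite[Theorems~1.2 and~1.3]{W13}.

\begin{theorem}[$\C_n^{(1)}$ and $\D_{n+1}^{(2)}$ RR and AG identities]
\label{Thm_even}
Let $m,n\geq 1$ be integers. With $\kappa=2m+2n+2$,
\begin{multline}\label{Eq_C}
\sum_{\la_1\leq m} q^{\abs{\la}} P_{2\la}\big(1,q,q^2,\dots;q^{2n}\big)
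=\frac{(q^2;q^2)_{\infty}(q^{\kappa/2};q^{\kappa/2})_{\infty}
(q^{\kappa};q^{\kappa})_{\infty}^{n-1}}{(q)_{\infty}^{n+1}} \\
\times\prod_{i=1}^n \theta\big(q^i;q^{\kappa/2}\big)
\prod_{1\leq i<j\leq n}\theta\big(q^{j-i},q^{i+j};q^{\kappa}\big),
\end{multline}
and with $n\geq 2$ and $\kappa=2m+2n$,
\begin{multline}\label{Eq_D}
\sum_{\la_1\leq m} q^{2\abs{\la}} P_{2\la}\big(1,q,q^2,\dots;q^{2n-2}\big) \\
=\frac{(q^{\kappa};q^{\kappa})_{\infty}^n}{(q^2;q^2)_{\infty}(q)_{\infty}^{n-1}}
\prod_{1\leq i<j\leq n}\theta\big(q^{j-i},q^{i+j-1};q^{\kappa}\big).
\end{multline}
\end{theorem}

We treat all four identities at once by keeping the Hall--Littlewood
parameter free. The resulting statement is again due to Warnaar
\cite[Theorem~1.5]{W26}.

\begin{theorem}[$q,t$-RR identities]\label{Thm_qt}
Let $m\geq 1$ be an integer, $\sigma\in\{0,1\}$ and $p=tq^{2m+2}$.
Then, in $\Z[t][[q]]$,
\begin{multline}\label{Eq_qt}
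\sum_{\la_1\leq m} q^{(\sigma+1)\abs{\la}} P_{2\la}\big(1,q,q^2,\dots;t\big) \\
=\frac{(p;p)_{\infty}^m}{(q)_{\infty}^m}
\prod_{i=1}^m \theta\big(q^{i-\sigma+1};p\big)
\prod_{1\leq i<j\leq m}\theta\big(q^{j-i},q^{i+j-\sigma+1};p\big).
\end{multline}
\end{theorem}

The proof of Theorem~\ref{Thm_odd} in \cite{W13,GOW16} rests on the work of
Bartlett and Warnaar \cite{BW15}. It uses their $\C_n$ Andrews transformation,
the Hall--Littlewood form of a limit of this transformation, and a lemma on
limits of multiple series, after which each identity needs a computation
of its own.
Rains and Warnaar \cite{RW21} later obtained identities of this kind from
bounded Littlewood identities, which they proved with
Macdonald--Koornwinder theory.

The work closest to ours is more recent.
In \cite{W26} Warnaar deduced Theorem~\ref{Thm_qt} from its known cases
$t=q^n$. He also showed that it follows from a bounded Littlewood identity of
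Stembridge \cite[Theorem~1.2]{Stembridge90} together with a conjectural
affine Jacobi--Trudi formula, and that it implies Theorems~\ref{Thm_odd}
and~\ref{Thm_even}.
Fischer, Gangl, Guti\'errez and Kumari \cite{FGGK26} then proved that formula
and five others. They expand a determinant over the orientations of a graph,
identify the surviving terms as classical characters, and resum them by means
of the classical dual Jacobi--Trudi identities.
Yao \cite{Yao26} has connected both sides of Theorem~\ref{Thm_odd} with
coloured partitions, using Stembridge's identity, complementary minors
and transfer matrices.

We keep the plan of Warnaar's second derivation, and the simplification lies in
the proofs of its two substantial inputs.
Stembridge's identity becomes a telescoping product
(Proposition~\ref{Prop_N}).
The Jacobi--Trudi formula then follows by writing one determinant in two bases
(Proposition~\ref{Prop_m}), with no expansion into characters.
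Neither statement is new, but we have not seen these proofs elsewhere.
Apart from basic properties of $P_{\la}$ and the Vandermonde determinant, we
quote only the Jacobi triple product and one Macdonald identity.

\medskip

Section~\ref{Sec_HL} contains the two propositions.
In Section~\ref{Sec_Pf} we specialise the second of them to get
Theorem~\ref{Thm_qt}, and then rearrange the products to get
Theorems~\ref{Thm_odd} and~\ref{Thm_even}.

\section{The Hall--Littlewood polynomials}\label{Sec_HL}

Let $x=(x_1,\dots,x_N)$. If $\la$ has at most $N$ nonzero parts, then
\cite[Chapter~III, (2.2)]{Macdonald95}
\[
P_{\la}(x;t)=\sum_{a} x_1^{a_1}\cdots x_N^{a_N}
\prod_{i,j:\,a_i>a_j}\frac{x_i-tx_j}{x_i-x_j},
\]
where $a$ runs over the distinct rearrangements of $(\la_1,\dots,\la_N)$.
Otherwise $P_{\la}(x;t)=0$.
This is a homogeneous symmetric polynomial of degree $\abs{\la}$ with
coefficients in $\Z[t]$, and it is unchanged when a variable equal to zero is
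appended. Thus $P_{\la}(1,q,\dots,q^{N-1};t)$ has a limit in $\Z[t][[q]]$
as $N\to\infty$, and this limit is $P_{\la}(1,q,q^2,\dots;t)$.
The sum that concerns us is
\begin{equation}\label{Eq_F}
F_m(x):=\sum_{\la_1\leq m}P_{2\la}(x;t)
=\sum_{a\in\{0,\dots,m\}^N} x_1^{2a_1}\cdots x_N^{2a_N}
\prod_{i,j:\,a_i>a_j}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}

Put $u_k(z)=z^k-z^{-k}$. We call a Laurent polynomial $f(z)$
\emph{monic of degree $d$} if $f(1/z)=-f(z)$ and its highest term is $z^d$.
Equivalently, $f$ is $u_d$ plus a linear combination of $u_1,\dots,u_{d-1}$.
Since $u_1(z)(z+z^{-1})^{k-1}$ is monic of degree $k$, the Vandermonde
determinant gives
\[
\Delta(x):=\det_{1\leq i,k\leq N}\big(u_k(x_i)\big)
=\prod_{i=1}^N\big(x_i-x_i^{-1}\big)
\prod_{1\leq i<j\leq N}\big(x_j+x_j^{-1}-x_i-x_i^{-1}\big).
\]
For $k\geq 1$ and $m\geq -1$ let
\[
R_{m,k}(z)=z^{m+1}\big(z+tz^{-1}\big)^{k-1}-z^{-m-1}\big(z^{-1}+tz\big)^{k-1}.
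\]
If $m\geq 0$ this is monic of degree $m+k$.

\begin{proposition}\label{Prop_N}
For $m\geq 0$,
\begin{equation}\label{Eq_N}
F_m(x)=\frac{(x_1\cdots x_N)^m}{\Delta(x)}
\det_{1\leq i,k\leq N}\big(R_{m,k}(x_i)\big).
\end{equation}
\end{proposition}

This is Stembridge's identity \cite[Theorem~1.2]{Stembridge90}, whose usual
right-hand side is \eqref{Eq_G} below. Determinant forms of that expression
appear in \cite[Lemma~4.1]{FGGK26} and \cite[Section~2]{Yao26}.
The product $*$ in the proof is a shuffle product in the sense of Feigin and
Odesskii \cite{OF89}. Its relation to the Hall--Littlewood polynomials is well
known, see for example \cite[Section~4]{Negut17}.

\begin{proof}
For $m\geq -1$ let $G_m(x)$ be the right-hand side of \eqref{Eq_N}, with
$G_m=1$ if $N=0$. Since $R_{0,k}$ is monic of degree $k$ and $R_{-1,1}=0$,
\begin{equation}\label{Eq_init}
G_0(x)=1\quad\text{and}\quad G_{-1}(x)=0\qquad (N\geq 1).
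\end{equation}
By the Vandermonde determinant and the factorisation
$(x_j^{-1}+tx_j)-(x_i^{-1}+tx_i)=(x_j^{-1}-x_i^{-1})(1-tx_ix_j)$,
which for $t=1$ also applies to the factors of $\Delta(x)$, we have
\[
\Phi(x):=\prod_{i=1}^N\frac{1}{1-x_i^2}
\prod_{1\leq i<j\leq N}\frac{1-tx_ix_j}{1-x_ix_j}
=\frac{\det\big({-x_i^{-1}}(x_i^{-1}+tx_i)^{k-1}\big)}{\Delta(x)}.
\]
Split each row of the determinant in \eqref{Eq_N} according to the two terms
of $R_{m,k}$. As $\Delta(x)$ changes sign when one variable is inverted,
this gives
\begin{equation}\label{Eq_G}
G_m(x)=\sum_{\epsilon\in\{\pm1\}^N}
\Phi\big(x_1^{\epsilon_1},\dots,x_N^{\epsilon_N}\big)
\prod_{i=1}^N x_i^{m(1-\epsilon_i)}.
\end{equation}

Now consider functions from the subsets of $\{1,\dots,N\}$ to the field
$\Rat(t,x)$, multiplied according to
\[
(f*g)(S)=\sum_{S=I\sqcup J}f(I)\,g(J)
\prod_{i\in I,\,j\in J}\frac{x_i-tx_j}{x_i-x_j}.
\]
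Either bracketing of a triple product is a sum over ordered decompositions of
$S$ into three blocks, with a factor $(x_i-tx_j)/(x_i-x_j)$ whenever $i$ lies
in an earlier block than $j$. So we have an associative algebra of dimension
$2^N$. Its unit $\delta$ is the indicator function of the empty set, and
$(Df)(S)=f(S)\prod_{i\in S}x_i^2$ defines an automorphism $D$.

Let $\one$ be the constant function $1$, and let
$\bar\Phi(x)=\Phi(x_1^{-1},\dots,x_N^{-1})$.
We regard $F_m$, $G_m$, $\Phi$ and $\bar\Phi$ as elements of the algebra by
evaluating them on the variables indexed by $S$.
Grouping the indices by the value of $a_i$ in \eqref{Eq_F}, and by the value of
$\epsilon_i$ in \eqref{Eq_G}, we get
\[
F_m=(D^m\one)*\cdots*(D\one)*\one
\quad\text{and}\quad
G_m=(D^m\bar\Phi)*\Phi.
\]
By \eqref{Eq_init}, $G_{-1}=\delta$. Applying $D$ gives
$\bar\Phi*(D\Phi)=\delta$, and so $\bar\Phi=(D\Phi)^{-1}$ because the algebra
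is finite-dimensional. Hence $G_m=(D^{m+1}\Phi)^{-1}*\Phi$.
By \eqref{Eq_init} again, $\one=G_0$, so that
\[
D^a\one=(D^{a+1}\Phi)^{-1}*(D^a\Phi).
\]
The product for $F_m$ therefore telescopes to $(D^{m+1}\Phi)^{-1}*\Phi=G_m$.
\end{proof}

To let $N$ tend to infinity we need a determinant whose size does not depend
on $N$. From now on $m\geq 1$ and $K:=2m+2$. For $1\leq j\leq m$ define a
linear functional $L_j$ on Laurent polynomials in $z$ by
\[
L_j(z^a)=\begin{cases}
t^{(a^2-j^2)/(2K)} & \text{if $a\equiv j\pmod{K}$},\\
0 & \text{otherwise}.
\end{cases}
\]
For $a=j+Kr$ the exponent of $t$ is the nonnegative integer $(m+1)r^2+jr$.

\begin{proposition}\label{Prop_m}
Let $E(z)=\prod_{k=1}^N(1-x_kz)(1-x_k/z)$. Then
\begin{equation}\label{Eq_m}
F_m(x)=\det_{1\leq i,j\leq m}\big(L_j(u_iE)\big).
\end{equation}
\end{proposition}

Given \eqref{Eq_G}, this is a compact form of the first identity in
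\cite[Conjecture~1.3]{W26}, which was proved in \cite{FGGK26}.
The device used below is the classical one behind Jacobi's theorem on
complementary minors.

\begin{proof}
The functionals satisfy
\begin{equation}\label{Eq_L}
L_j(u_i)=\delta_{ij}\quad(1\leq i\leq m)
\qquad\text{and}\qquad L_j(R_{m,k})=0\quad(k\geq 1).
\end{equation}
The first equation holds because $0,\pm1,\dots,\pm m$ are distinct modulo $K$.
For the second, note that $a+m+1$ and $a-m-1$ are congruent modulo $K$ and
that their squares differ by $2Ka$. Hence
$L_j\big(z^{m+1}f(z)\big)=L_j\big(z^{-m-1}f(tz)\big)$
for $f(z)=z^a$, and so for every Laurent polynomial $f$.
Now take $f(z)=(z+tz^{-1})^{k-1}$.

Given $f_1,\dots,f_{m+N}$ with $f_d$ monic of degree $d$, form the square
matrix whose $d$th row is
\[
\big(L_1(f_d),\dots,L_m(f_d),\,f_d(x_1),\dots,f_d(x_N)\big).
\]
Its determinant does not depend on the choice of the $f_d$, since any two
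choices differ by a unitriangular change of basis. We use the two choices
\[
(u_1,\dots,u_m,\,R_{m,1},\dots,R_{m,N})
\quad\text{and}\quad
(u_1,\dots,u_N,\,u_1E/c,\dots,u_mE/c),
\]
where $c=(-1)^Nx_1\cdots x_N$ is the leading coefficient of $E$.
By \eqref{Eq_L} and $E(x_i)=0$, the two matrices have the block forms
\[
\begin{pmatrix} I_m & * \\ 0 & \big(R_{m,k}(x_i)\big)\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix} * & \big(u_k(x_i)\big) \\ \big(L_j(u_iE)/c\big) & 0\end{pmatrix}.
\]
Therefore
$\det\big(R_{m,k}(x_i)\big)=(-1)^{mN}c^{-m}\Delta(x)\det\big(L_j(u_iE)\big)$,
which turns \eqref{Eq_N} into \eqref{Eq_m}.
\end{proof}

\section{Proof of Theorems~\ref{Thm_odd}--\ref{Thm_qt}}\label{Sec_Pf}

\subsection{Two classical identities}

We need the Jacobi triple product
\begin{equation}\label{Eq_JTP}
\sum_{a\in\Z}q^{a^2/2}z^a
=(q)_{\infty}(-q^{1/2}z;q)_{\infty}(-q^{1/2}/z;q)_{\infty}
\end{equation}
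and the $\C_m^{(1)}$ Macdonald identity \cite{Macdonald72}. With
\[
\vartheta_j(y;p):=\sum_{r\in\Z}p^{(m+1)r^2+jr}\big(y^{-j-Kr}-y^{j+Kr}\big),
\]
the latter states that
\begin{equation}\label{Eq_Mac}
\det_{1\leq i,j\leq m}\big(y_i^i\,\vartheta_j(y_i;p)\big)
=(p;p)_{\infty}^m\prod_{i=1}^m\theta(y_i^2;p)
\prod_{1\leq i<j\leq m}\theta(y_j/y_i,y_iy_j;p).
\end{equation}
This is the type $\C$ case of \cite[Proposition~6.1]{RS06}, with the rows and
columns in reverse order and the entries expanded by \eqref{Eq_JTP}.

\subsection{Proof of Theorem~\ref{Thm_qt}}

In \eqref{Eq_m} set $x_k=-q^{k-1+(\sigma+1)/2}$ and let $N\to\infty$.
We work with formal power series in $q^{1/2}$ whose coefficients are polynomials
in $t$, $z$ and $z^{-1}$. The $L_j$ act on each coefficient, so they commute
with the limit. By homogeneity, $F_m(x)$ tends to the left-hand side
of \eqref{Eq_qt}. By \eqref{Eq_JTP}, with $z$ replaced by $q^{\sigma/2}z$, the
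limit of $E$ satisfies
\[
(1+\sigma z^{-1})E(z)=\frac{1}{(q)_{\infty}}\sum_{a\in\Z}q^{a(a+\sigma)/2}z^a.
\]
Since $u_0=0$, row operations allow us to replace each $u_i$ in
\eqref{Eq_m} by
\[
v_i:=u_i+\sigma u_{i-1}=(z^i-z^{\sigma-i})(1+\sigma z^{-1}).
\]
Put $y_i=q^{i-\sigma/2}$. Shifting the summation index in each of the two
terms of $v_iE$ gives
\[
v_iE=\frac{q^{i(i-\sigma)/2}}{(q)_{\infty}}
\sum_{a\in\Z}q^{a^2/2}\big(y_i^{-a}-y_i^a\big)z^a.
\]
For $a=j+Kr$ we have $q^{a^2/2}L_j(z^a)=q^{j^2/2}p^{(m+1)r^2+jr}$, where
$p=tq^K$. In this way $q$ and $t$ combine into a single nome, and
\[
L_j(v_iE)=\frac{q^{i(i-\sigma)/2+j^2/2}}{(q)_{\infty}}\,\vartheta_j(y_i;p).
\]
The powers of $q$ contribute $\prod_i q^{i(i-\sigma/2)}=\prod_i y_i^i$ to the
determinant. By \eqref{Eq_Mac}, the left-hand side of \eqref{Eq_qt}
therefore equals
\[
\frac{(p;p)_{\infty}^m}{(q)_{\infty}^m}\prod_{j=1}^m\theta\big(q^{2j-\sigma};p\big)
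\prod_{1\leq i<j\leq m}\theta\big(q^{j-i},q^{i+j-\sigma};p\big).
\]
For fixed $j$, the exponents $2j-\sigma$ and $i+j-\sigma$ ($1\leq i<j$) make up
the interval $\{j-\sigma+1,\dots,2j-\sigma\}$. So do $j-\sigma+1$ and
$i+j-\sigma+1$ ($1\leq i<j$). This proves \eqref{Eq_qt}. \qed

\subsection{Proof of Theorem~\ref{Thm_odd}}

For $t=q^{2n-1}$ we have $p=q^{\kappa}$, and the cases $\sigma=0$ and $\sigma=1$
of \eqref{Eq_qt} equate the sums in \eqref{Eq_a} and \eqref{Eq_b} with the
products of rank $m$. It remains to compare these with the products of rank $n$.

For any modulus $\kappa$, write $\br{a}=\theta(q^a;q^{\kappa})$ and
\[
T_k=\frac{(q^{\kappa};q^{\kappa})_{\infty}}{(q)_{\infty}}\,
\br{1}\br{2}\cdots\br{k}\qquad(0\leq k\leq\kappa-1).
\]
Each $T_k$ is a power series with constant term $1$.
From $\br{a}=\br{\kappa-a}$ and $\br{1}\cdots\br{\kappa-1}=T_0^{-2}$ we get
\begin{equation}\label{Eq_refl}
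T_k\,T_{\kappa-1-k}=1.
\end{equation}
The factors in our products can be collected according to the index $j$:
\begin{equation}\label{Eq_collect}
\begin{aligned}
T_0\prod_{i=1}^{j-1}\br{j-i}\br{i+j-1}&=T_{2j-2},\\
T_0\,\br{j}\prod_{i=1}^{j-1}\br{j-i}\br{i+j}&=T_{2j-1},\\
T_0\,\br{j+1}\prod_{i=1}^{j-1}\br{j-i}\br{i+j+1}&=T_{2j}/\br{j}.
\end{aligned}
\end{equation}

Now let $M=m+n$ and $\kappa=2M+1$. By \eqref{Eq_refl}, if a set of indices is
stable under $k\mapsto 2M-k$, then the product of the corresponding $T_k$ has
square $1$, and so is equal to $1$.
By \eqref{Eq_collect} and \eqref{Eq_refl}, the quotient of the product of rank
$m$ by the product of rank $n$ is
\[
\frac{\prod_{j=1}^m T_{2j}/\br{j}}{\prod_{j=1}^n \br{m+j}\,T_{2j-2}}
=\frac{T_2T_4\cdots T_{2M}}{\br{1}\cdots\br{M}}
=\frac{T_0T_2\cdots T_{2M}}{T_M}=1
\]
in the case of \eqref{Eq_a}, and
\[
\frac{\prod_{j=1}^m T_{2j-1}}{\prod_{j=1}^n T_{2j-1}}
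=T_1T_3\cdots T_{2M-1}=1
\]
in the case of \eqref{Eq_b}. \qed

\subsection{Proof of Theorem~\ref{Thm_even}}

Let $\kappa$ be even and $U=T_0T_2\cdots T_{\kappa-2}$. By \eqref{Eq_refl} we have
$U^{-1}=T_1T_3\cdots T_{\kappa-1}$, so that
$U^{-2}=\br{1}\br{3}\cdots\br{\kappa-1}=(q;q^2)_{\infty}^2$.
In the same way $T_{\kappa/2-1}^{-2}=T_{\kappa/2}/T_{\kappa/2-1}=\br{\kappa/2}$.
Hence
\[
U=\frac{(q^2;q^2)_{\infty}}{(q)_{\infty}}
\quad\text{and}\quad
T_{\kappa/2-1}=\frac{(q^{\kappa};q^{\kappa})_{\infty}}
{(q^{\kappa/2};q^{\kappa/2})_{\infty}}.
\]
We evaluate the left-hand sides of \eqref{Eq_C} and \eqref{Eq_D} by
\eqref{Eq_qt}, with $(\sigma,t)=(0,q^{2n})$ and $(1,q^{2n-2})$ respectively.
In both cases $p=q^{\kappa}$. Using \eqref{Eq_refl}, \eqref{Eq_collect} and
$\theta(q^i;q^{\kappa/2})=\br{i}\br{\kappa/2-i}$, we find that the quotient of
the left-hand side by the right-hand side is
\[
\frac{T_{m+n}\prod_{j=1}^m T_{2j}/\br{j}}{U\prod_{j=1}^n\br{m+j}\,T_{2j-1}}
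=\frac{T_0T_2\cdots T_{\kappa-2}}{U}=1
\]
for \eqref{Eq_C}, and
\[
\frac{U\prod_{j=1}^m T_{2j-1}}{\prod_{j=1}^n T_{2j-2}}
=U\,T_1T_3\cdots T_{\kappa-1}=1
\]
for \eqref{Eq_D}. \qed

\end{document}
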